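\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exem}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\bA}{\overline{\mathcal A}}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\FP}{\overline{\mathcal P(R)}}
\newcommand{\cL}{\mathscr L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
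\newcommand{\fb}{\mathfrak b}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\md}{mod}

\begin{document}

\title[Supports and a derived equivalence]{Supports of modules of finite projective dimension and a derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanders and Sane proved that, for supports cut out by regular sequences, the derived category of modules of finite projective dimension with given support is the category of perfect complexes with that support, and likewise for every resolving subcategory. We determine which supports have this property. Over a finite-dimensional Cohen-Macaulay ring containing a field, they are exactly the unions of supports of modules of finite projective dimension. The same holds without a field given the positivity of Dutta multiplicities in mixed characteristic, which follows from recent preprints. For general Noetherian rings this description fails, and we give a criterion that replaces it.
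\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a commutative Noetherian ring and $\md(R)$ is the category of finitely generated $R$-modules. For a resolving subcategory $\A\subseteq\md(R)$, write $\bA$ for the modules having a finite resolution by $\A$. If $\A$ is the category $\cP(R)$ of projective modules, these are the modules of finite projective dimension. Every Serre subcategory of $\md(R)$ is the category $\cL_V$ of modules supported in some specialization closed set $V$. We study the natural functor
$$\iota\colon D^b(\bA\cap\cL_V)\longrightarrow D^b_{\cL_V}(\bA)\simeq D^b_{\cL_V}(\A).$$

Sanders and Sane \cite{SS} proved that $\iota$ is an equivalence under their condition (*): each ideal $I$ with $V(I)\subseteq V$ contains a regular sequence whose zero set lies in $V$. They asked how far this can be relaxed \cite[Question 1]{SS}. Mandal \cite{Man} gave a version for quasi-projective schemes. The best results we know are those of Ganapathy and Sane \cite{GS1,GS2}. They obtain the equivalence for $V=V(I)$ when $I$ has a filtration $\{I_n\}$, equivalent to the $I$-adic one, with every $R/I_n$ in $\bA$. Frobenius powers supply such a filtration when $R$ has prime characteristic and $\pd R/I<\infty$.

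These conditions are sufficient ones, and they ask for arbitrarily deep cyclic modules. We show that over a Cohen-Macaulay ring a single module with the right support is enough, and that it is also necessary. The following is proved as Theorem \ref{main}.

\begin{thm}\label{intro-main}
Let $R$ be a Cohen-Macaulay ring of finite Krull dimension and $V\subseteq\Spec R$ a specialization closed set. If $R$ contains no field, assume statement {\rm(D)} of Section \ref{sec2}. The following are equivalent.
\begin{enumerate}
\item The functor $\iota$ is an equivalence for every resolving subcategory $\A$.
\item The functor $\iota$ is an equivalence for $\A=\cP(R)$.
\item Every module in $\cL_V$ is a quotient of a module in $\FP\cap\cL_V$.
\item $V$ is a union of supports of modules of finite projective dimension.
\end{enumerate}
\end{thm}

Statement (D) is the positivity of the Dutta multiplicity of short complexes. It is a published theorem for rings containing a field. In mixed characteristic it follows from preprints of 2026 (Remark \ref{mixed}), and we keep it as an explicit hypothesis for that reason.

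In particular, over such a ring the equivalence holds for every ideal of finite projective dimension, with no use of Frobenius, and the sets for which it holds are closed under unions. Both consequences fail without the Cohen-Macaulay hypothesis (Example \ref{nonCM}). Conditions (1)--(3) remain equivalent over every Noetherian ring, by an elementary argument (Proposition \ref{criterion}). We also settle the question of \cite{SS} for isolated singularities: over a Cohen-Macaulay local domain that is regular on its punctured spectrum, $\iota$ is an equivalence for all $\A$ and $V$ if and only if $G_0(R)$ has rank one (Theorem \ref{isolated}).

The substance of Theorem \ref{intro-main} is the implication (4)$\Rightarrow$(3), which turns one module into arbitrarily large ones with the same support. We use Adams operations in place of Frobenius. They produce only classes in a Grothendieck group, so we need to know when a class comes from a module. Theorem \ref{local} gives a numerical criterion for this over a local ring. Thomason's theorem on dense subcategories then produces a perfect complex, and we remove its unwanted homology one codimension at a time. Removing homology with Koszul complexes is an idea of Foxby (see \cite{FH,SS}), and constructing modules of finite projective dimension from $K$-theory follows Roberts and Srinivas \cite{RS}.

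Section \ref{sec2} collects the results we quote. Section \ref{sec3} proves the local criterion and Section \ref{sec4} the main theorem. Section \ref{sec5} records the consequence for $K$-theory, and Section \ref{sec6} contains examples and open questions.

\section{Preliminaries}\label{sec2}

Complexes are graded homologically. We say that a complex \emph{is a module} if its homology is concentrated in degree $0$. A \emph{thick} subcategory of $\md(R)$ contains $R$, is closed under summands, and has the $2$-out-of-$3$ property for short exact sequences. Each $\bA$ is thick. We write $K(x)$ for the Koszul complex on a sequence $x$.

\subsection*{Preliminaries: Perfect complexes with support}
For $W$ specialization closed, put $\E(W)=\FP\cap\cL_W$. Let $\Perf(W)$ be the category of perfect complexes supported in $W$, and $K_0(W)$ its Grothendieck group. For a local ring $S$ we write $\Perf_{fl}(S)$ and $K_0^{fl}(S)$ when $W$ is the closed point. These do not change under completion.

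The next lemma is a standard form of localization \cite{TT,Th}.

\begin{lemma}\label{loc}
Let $W\subseteq W'$ be specialization closed sets such that every prime of $X=W'\setminus W$ is minimal in $W'$.
\begin{enumerate}
\item The functor $\Perf(W')/\Perf(W)\to\bigoplus_{\q\in X}\Perf_{fl}(R_\q)$ is fully faithful.
\item An object of the target lies in the essential image if its class lies in the image of $K_0(W')$.
\item The sequence $K_0(W)\to K_0(W')\to\bigoplus_{\q\in X}K_0^{fl}(R_\q)$ is exact.
\end{enumerate}
\end{lemma}
\begin{proof}
The support of $P\in\Perf(W')$ contains finitely many primes of $X$. Let $\Sigma$ be the complement of their union. Each $f\in\Sigma$ acts invertibly on $P$ in the quotient. Conversely, if $P''\to P$ has its cone in $\Perf(W)$, then some $f\in\Sigma$ kills the cone, so $f\colon P\to P$ factors through $P''$. Hence the morphisms from $P$ to $P'$ in the quotient are $\Sigma^{-1}\Hom(P,P')=\bigoplus_\q\Hom(P_\q,P'_\q)$. This proves (1).

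The image contains the Koszul complex on generators of each $\q\in X$, so it is dense by the Hopkins-Neeman theorem \cite{N}. A dense triangulated subcategory induces an injection on $K_0$, and it consists of the objects whose classes lie in the image \cite[Theorem 2.1 and Corollary 2.3]{Th}. This gives (2) and (3).
\end{proof}

\subsection*{Preliminaries: Adams operations and Dutta multiplicities}
For a closed subset $\Theta$ of a separated Noetherian scheme $Y$, let $K_0^\Theta(Y)$ be the Grothendieck group of bounded complexes of vector bundles acyclic off $\Theta$. Derived exterior powers make $K_0(Y)\oplus K_0^\Theta(Y)$ a $\lambda$-ring \cite[Section 4]{GiS}. The Adams operations $\psi^k$ are additive and multiplicative, and they commute with pullback and with enlargement of supports. Moreover $\psi^k\psi^l=\psi^{kl}$, and $\psi^k[K(x)]=k[K(x)]$ for a single element $x$. Put
$$\Delta_n=\sum_{k=1}^n(-1)^{n-k}\binom nk\psi^k .$$

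Let $S$ be a local ring of dimension $d\ge1$, let $\alpha\in K_0^{fl}(S)$, and let $\chi$ denote the Euler characteristic. By the local Riemann-Roch formula and \cite[Theorem 3.1]{KR}, $\chi(\psi^k\alpha)$ is a polynomial in $k$ of degree at most $d$ with no constant term. Its coefficient of $k^d$ is the Dutta multiplicity $\chi_\infty(\alpha)$. Therefore
\begin{equation}\label{delta}
\chi(\Delta_d\alpha)=\chi_\infty(\Delta_d\alpha)=d!\,\chi_\infty(\alpha).
\end{equation}
Suppose $S$ is a complete domain with $d\ge2$. Let $P$ be a perfect complex with support of dimension at most one, and let $x$ be a non-unit lying in no one-dimensional prime $\fr$ of that support. Then
\begin{equation}\label{product}
\chi_\infty(P\otimes K(x))=\sum_{\fr}\chi_\infty(P_\fr)\,\ell(S/(\fr,x)).
\end{equation}
To see this, apply the same formula for $\chi$ to $\psi^k[P]$ and compare leading coefficients.

A \emph{short complex} over $S$ is a non-acyclic complex $0\to F_d\to\dots\to F_0\to0$ of finite free modules with finite length homology. By the new intersection theorem \cite{R}, there is no such complex of smaller length. We use the following statement.

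\medskip
\noindent(D)\quad\emph{Every short complex over a local ring of positive dimension has positive Dutta multiplicity.}
\medskip

For rings containing a field, (D) is due to Roberts in prime characteristic \cite{R} and to Kurano and Roberts in general \cite[Theorem 1.2]{KR}. If $R$ contains a field, only this case is needed below.

\begin{rem}\label{mixed}
In mixed characteristic, (D) follows from the recent work on Serre's positivity conjecture \cite{OAI}, which we quote through Ma's account \cite[Section 2]{Ma}. One reduces to a complete domain $(S,\mathfrak n)$ with algebraically closed residue field. There is then an $S$-algebra $B$, a perfectoidization, with an additive normalized length $\ell_\infty$ such that $\chi_\infty(F)=\sum(-1)^i\ell_\infty H_i(F\otimes B)$. The higher Koszul homology of $B$ on a system of parameters has normalized length zero, and $\ell_\infty(B/\mathfrak nB)>0$. Let $F$ be short and let $x$ be a system of parameters acting null-homotopically on $F$. Then $H_i(F\otimes B)$ is a summand of $H_{i+d}(F\otimes K(x)\otimes B)$, so it has normalized length zero for $i>0$. Also $H_0(F\otimes B)$ maps onto $B/\mathfrak nB$. Hence $\chi_\infty(F)>0$.
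\end{rem}

\subsection*{Preliminaries: General position}
Over a local ring with infinite residue field, no module is a finite union of proper submodules. We refer to this as \emph{avoidance}. We also need four classical results.

\begin{thm}\label{classical}
Let $(S,\mathfrak n)$ be a local ring of dimension $d$.
\begin{enumerate}
\item {\rm(Eisenbud-Evans \cite{EE})} Let a module $N$ be generated by $e_1,\dots,e_s$ and need at least $n$ generators at every prime. Then some element $e_s+\sum_{i<s}a_ie_i$ is nonzero in $N\otimes k(\q)$ for all $\q$ of height less than $n$.
\item {\rm(Flenner-Trivedi, see \cite[Theorem 1.1]{OS})} Given finitely many non-maximal primes, there is $g\in\mathfrak n$ lying in none of them and in no symbolic square of a non-maximal prime.
\item {\rm(Hartshorne-Lichtenbaum \cite[Chapter 8]{BS})} If $S$ is a complete domain and $\dim S/I>0$, then $H^d_I(-)=0$.
\item {\rm(Grothendieck \cite[Chapter 19]{BS})} If $S$ is a complete domain and $g\in\mathfrak n$, then $\Spec S/(g)$ cannot be disconnected by removing a closed set of dimension less than $d-2$.
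\end{enumerate}
\end{thm}

\section{The Koszul Classes}\label{sec3}

In this section $(R,\m)$ is a Cohen-Macaulay local ring of dimension $d\ge1$ with infinite residue field, and $U$ is its punctured spectrum. A \emph{branch} of $R$ is a quotient of $\widehat R$ by a minimal prime. A class in $K_0^{fl}(R)$ is \emph{effective} if it is the class of a module.

\begin{thm}\label{local}
Let $\alpha\in K_0^{fl}(R)$.
\begin{enumerate}
\item $\Delta_n\alpha=0$ for all $n>d$.
\item Suppose $\chi_\infty(\alpha\otimes D)>0$ for every branch $D$. Then for each parameter ideal $\fa$ there is $N\ge1$ such that $N\Delta_d\alpha-[R/\fa]$ is effective.
\end{enumerate}
\end{thm}

We may and do assume that $R$ is complete. Let $\cK\subseteq K_0^{fl}(R)$ be the subgroup generated by the \emph{Koszul classes} $[R/\fa]$, where $\fa$ runs over the parameter ideals. We first show that $\Delta_d\alpha\in\cK$, and then describe the positive functionals on $\cK$.

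\begin{lemma}\label{curve}
Let $f,g\colon P'\to P$ be morphisms of perfect complexes whose cones have finite length homology. Suppose that $\dim\Supp P\le1$, and that $P_\p\cong R_\p/\fb_\p$ for a parameter ideal $\fb_\p$ of $R_\p$ at each $\p\in U\cap\Supp P$. Then $[\cone f]-[\cone g]\in\cK$.
\end{lemma}
\begin{proof}
We work in the quotient category of Lemma \ref{loc}, with $W=\{\m\}$ and $W'=\{\p\mid\dim R/\p\le1\}$. By the octahedral axiom, $\delta(f)=[\cone f]$ is additive under composition. It therefore extends to all isomorphisms of the quotient, additively under composition and direct sums. We must show $\delta(fg^{-1})\in\cK$.

By avoidance, choose a regular sequence $z=z_1,\dots,z_{d-1}$ in $\bigcap_\p(\fb_\p\cap R)$ that generates every $\fb_\p$. By Lemma \ref{loc}(1), $R/(z)\cong P\oplus P''$ in the quotient, for some $P''$. The automorphism $fg^{-1}\oplus1$ of $R/(z)$ is a unit of its total ring of fractions. Write it as $a/b$, with $a,b\in\m$ regular on $R/(z)$. Then $\delta(fg^{-1})=[R/(z,a)]-[R/(z,b)]$.
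\end{proof}

View the columns of an $r\times s$ matrix $\phi$ as linear forms in $R[y_1,\dots,y_r]$. Let $C_k(\phi)$ be the degree $k$ part of the Koszul complex on these forms. At a prime where $\phi$ is surjective, a change of bases turns the forms into $y_1,\dots,y_r,0,\dots,0$. So $C_k(\phi)$ is acyclic there for $k>s-r$. The induction in the next lemma is modelled on Gaeta's linkage of determinantal ideals.

\begin{lemma}\label{gaeta}
Let $n\ge d$, and let $\phi$ be an $r\times(r+n-1)$ matrix that is surjective on $U$. Then $[C_n(\phi)]\in\cK$, and this class is zero if $n>d$.
\end{lemma}
\begin{proof}
We induct on $r$. For $r=0$ the complex is zero. Let $r\ge1$, and let $\phi'$ be $\phi$ without its last column. At $\p\in U$, the matrix $\phi'$ is surjective exactly when the last generator of $\coker\phi^*$ is nonzero in $\coker\phi^*\otimes k(\p)$. By Theorem \ref{classical}(1) we may change the basis of the source so that this holds at all primes of height less than $n-1$. The set $\Sigma\subseteq U$ where $\phi'$ is not surjective is then finite and consists of primes of height $d-1$. It is empty if $n>d$.

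For $\p\in\Sigma$ the module $\coker\phi'_\p$ is cyclic. By avoidance, we may change the basis of the target so that $y_r$ generates all these modules. Let $\phi''$ be $\phi'$ without its last row. It is surjective on $U$, so the induction hypothesis applies to it.

Now $C_n(\phi)$ and $C_n(\phi'')$ are, up to quasi-isomorphism, the cones of two maps
$$C_{n-1}(\phi')\longrightarrow C_n(\phi'),$$
namely multiplication by the last column of $\phi$ and multiplication by $y_r$. The source and target are acyclic on $U\setminus\Sigma$. If $n>d$, they have finite length homology, so the two cones have the same class.

Let $n=d$ and $\p\in\Sigma$. Over $R_\p$, a change of bases turns the columns of $\phi'$ into $y_1,\dots,y_{r-1},z_1y_r,\dots,z_{d-1}y_r$. The $z_i$ form a system of parameters of $R_\p$, because $\p$ is an isolated point of $\Sigma$. Hence $C_d(\phi')_\p\cong R_\p/(z)$, and Lemma \ref{curve} completes the proof.
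\end{proof}

\begin{propn}\label{top}
Let $\alpha\in K_0^{fl}(R)$. Then $\Delta_d\alpha\in\cK$, and $\Delta_n\alpha=0$ for $n>d$.
\end{propn}
\begin{proof}
Fix $n\ge d$. Let $\pi\colon Y\to\Spec R$ be the blow-up of a parameter ideal, $\Theta$ its exceptional divisor, and $J=K_0^\Theta(Y)$. The bundle $\cO(-\Theta)$ is ample, the closed fiber has dimension $d-1$, and $\Gamma(Y,\cO)=R$. Since $\pi$ is a projective local complete intersection morphism, $R\pi_*$ preserves perfect complexes. As $K_0(R)=\mathbb Z$, the projection formula gives
\begin{equation}\label{proj}
\pi_*(L\cdot\pi^*\gamma)=\gamma\quad\text{for every line bundle $L$ and every }\gamma\in K_0^{fl}(R).
\end{equation}

\emph{Step 1: $J$ is generated by two-term complexes} (compare \cite[5.7]{TT}). Let $P$ be a complex of bundles in degrees $0,\dots,l$, with $l\ge2$, acyclic off $\Theta$. Choose $t$ such that $\cO(-t\Theta)$ kills $H_0(P)$. For $m\gg t$ there is a surjection $\cG=\cO(m\Theta)^r\to P_0$, and by Serre vanishing its restriction to $\cG(-t\Theta)$ lifts to $P_1$. The cone of the resulting map $[\cG(-t\Theta)\to\cG]\to P$ is quasi-isomorphic to a complex of bundles in degrees $1,\dots,l$. Now induct on $l$.

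\emph{Step 2: two lattices.} By Step 1, every element of $J$ is a difference of two classes $[\cG'\to\cG]$. Pulling back along surjections, we can take $\cG=\cO(m\Theta)^r$ in both, with the same $m$ and $r$. Applying this to the dual of $\pi^*\alpha$, we obtain
$$\pi^*\alpha=[\cO(-m\Theta)^r\to\cG_1]-[\cO(-m\Theta)^r\to\cG_0].$$
Put $L=\cO((m+t)\Theta)$ and $\cW_j=\cG_j\otimes L$, where $t\ge0$ is so large that both $\cW_j^\vee$ are globally generated. The composites $\cO^r\to\cO(t\Theta)^r\to\cW_j$ define classes $w_j\in J$ with
$$w_1-w_0=L\cdot\pi^*\alpha.$$

Let $s=r+n-1$. Then $s$ general sections generate $\cW_j^\vee$ on the closed fiber, and hence on $Y$. So $\cW_j$ is a subbundle of $\cO^s$, with quotient $\cF_j$ of rank $n-1$. The composite $\cO^r\to\cO^s$ is the pullback of a complex $Q_j=[R^r\to R^s]$, whose differential is the transpose of a matrix $\phi_j$ surjective on $U$. Up to a shift, the derived exterior power $\Lambda^nQ_j$ is the dual of $C_n(\phi_j)$ \cite[I.4.3]{Il}. Duality preserves $\cK$. By Lemma \ref{gaeta}, $[\Lambda^nQ_j]$ lies in $\cK$ and vanishes if $n>d$.

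\emph{Step 3: comparison.} The exact sequence $0\to[\cO^r\to\cW_j]\to\pi^*Q_j\to\cF_j\to0$ gives a filtration of $\Lambda^n\pi^*Q_j$ with quotients $\Lambda^i[\cO^r\to\cW_j]\otimes\Lambda^{n-i}\cF_j$. Since $\Lambda^n\cF_j=0$, the class $\pi^*[\Lambda^nQ_j]\in J$ is the coefficient of $u^n$ in $\lambda_u(w_j)\lambda_u(\cF_j)$.

The image of $\alpha$ in $K_0(R)$ is zero. Hence $[\cW_1]=[\cW_0]$ and $[\cF_1]=[\cF_0]$ in $K_0(Y)$, and
\begin{align*}
\bigl(\lambda_u(w_1)-\lambda_u(w_0)\bigr)\lambda_u(\cF_0)&=\bigl(\lambda_u(L\cdot\pi^*\alpha)-1\bigr)\lambda_u(w_0)\lambda_u(\cF_0)\\
&=\bigl(\lambda_u(L\cdot\pi^*\alpha)-1\bigr)(1+u)^{n-1}.
\end{align*}
The last equality holds because multiplication by $w_0$ on $J$ depends only on its image $[\cW_0]-r$ in $K_0(Y)$, while $[\cF_0]=s-[\cW_0]$. Take coefficients of $u^n$ and apply \eqref{proj}:
$$[\Lambda^nQ_1]-[\Lambda^nQ_0]=\sum_{k=1}^n\binom{n-1}{k-1}\lambda^k\alpha .$$
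All products in $K_0^{fl}(R)$ vanish, since its image in $K_0(R)$ is zero. So Newton's formula reads $\psi^k=(-1)^{k-1}k\lambda^k$, and $n$ times the right-hand side equals $(-1)^{n-1}\Delta_n\alpha$.
\end{proof}

\begin{propn}\label{mult}
Let $B$ be a function from the parameter ideals of $R$ to $\mathbb R_{\ge0}$. Suppose that $B(xx',y)=B(x,y)+B(x',y)$ whenever $x,y$ and $x',y$ are systems of parameters, where $y=y_2,\dots,y_d$. Then there are constants $c_D\ge0$, one for each branch $D$, such that
$$B(\fa)=\sum_Dc_D\,e(\fa;D)\quad\text{for all parameter ideals }\fa .$$
\end{propn}
\begin{proof}
First note that the functions $e(-;D)$ are linearly independent. Indeed, if there are several branches, choose $a$ vanishing on $D$ and on no other branch, and $b$ vanishing on all the others but not on $D$. Complete $a+b$ to a system of parameters $a+b,y$. The multiplicity of $(a+b^n,y)$ grows linearly in $n$ on $D$ and is constant on the other branches.

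We induct on $d$. Let $T=\prod_DT_D$ be the normalization of $R_{\rm red}$. Each $T_D$ is a complete normal local domain. Lengths and multiplicities are computed over $R$, and $\fP$ denotes a height one prime of $T$.

\emph{Step 1: weights.} We claim that there are numbers $c(\fP)\ge0$ with
\begin{equation}\label{weights}
B(x,y)=\sum_\fP c(\fP)\ord_\fP(x)\,e(y;T/\fP).
\end{equation}
For a regular element $x\in\m$, the induction hypothesis for $R/(x)$ gives $B(x,y)=\sum_\p a_\p(x)e(y;R/\p)$. Here $\p$ runs over the height one primes, $a_\p(x)\ge0$, and $a_\p(x)=0$ for $x\notin\p$. (For $d=1$, put $a_\m(x)=B(x)$.) By linear independence, $a_\p(xx')=a_\p(x)+a_\p(x')$. So $a_\p$ extends to a homomorphism on the units of the total ring of fractions.

This homomorphism is nonnegative on the elements lying in $R_\p$, because such an element is a fraction $x/x'$ of regular elements with $x'\notin\p$. Now suppose $\ord_\fP(w)\ge0$ for all $\fP$ over $\p$. Then $w$ is integral over $R_\p$, so its powers have a common denominator $f$. Thus $a_\p(f)+na_\p(w)\ge0$ for all $n$, and $a_\p(w)\ge0$. The orders of $w$ at the finitely many $\fP$ over $\p$ can be prescribed arbitrarily. Hence $a_\p$ is a nonnegative combination of these $\ord_\fP$, which proves \eqref{weights}.

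If $d=1$, each $T_D$ has only one such prime and we are done. Let $d\ge2$. Let $\Omega$ be the regular locus of $R_{\rm red}$, which is open and dense, and call $\fP$ \emph{ordinary} if it lies over $\Omega$. Only finitely many $\fP$ are not ordinary, and the first generator of a parameter ideal can be chosen outside them. By \eqref{weights}, it suffices to show that $c$ is constant on the ordinary primes of each $T_D$.

\emph{Step 2: the case $d=2$.} Put $\deg_\fP(f)=\ell(T/(\fP,f))$, and extend this to a homomorphism on the units of $T_\fP$. For a system of parameters $f,g$ of $R$, the equality $B(f,g)=B(g,f)$ reads
\begin{equation}\label{recip}
\sum_\fP c(\fP)\ord_\fP(f)\deg_\fP(g)=\sum_\fP c(\fP)\ord_\fP(g)\deg_\fP(f).
\end{equation}
Suppose that all height one primes containing $g$ are ordinary. Then $R_{\rm red}$ and $T$ have the same semilocalization at these primes. By multiplicativity, \eqref{recip} holds for every fraction $f$ of $T$ that is a unit at them. Taking $f=1$ on all factors but one, we see that \eqref{recip} holds on each $T_D$ separately. It also holds when $c$ is replaced by a constant function. For the rest of this step we write $T$ for a fixed $T_D$.

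By Theorem \ref{classical}(2), applied to $R_{\rm red}$, we can choose $g$ as above with $C=T/(g)$ reduced. Let $\fP_1,\dots,\fP_l$ be the minimal primes of $(g)$, numbered so that $c_1=c(\fP_1)$ is the least of their weights. We claim that $c(\fP)\ge c_1$ for every other $\fP$.

Let $C'$ be the normalization of $C$, and let $L_n$ be the module of fractions with at worst a pole of order $n$ along $\fP$. The module $L_n/T$ has $\fP$ as its only associated prime, and has length $n$ there. So $N_n=L_n/gL_n$ is a fractional ideal of $C$ containing $C$, with $\ell(N_n/C)=n\deg_\fP(g)$. By avoidance, choose $\varphi\in L_n$ whose image generates $N_nC'$ over $C'$. Then every $\deg_{\fP_j}(\varphi^{-1})$ is nonnegative, and
$$\sum_j\deg_{\fP_j}(\varphi^{-1})=\ell(\varphi C'/C')\ge n\deg_\fP(g)-\ell(C'/C).$$
The divisor of $\varphi^{-1}$ is at most $n\fP$, and $c\ge0$. So \eqref{recip} with $f=\varphi^{-1}$ gives
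$$n\,c(\fP)\deg_\fP(g)\ge c_1\bigl(n\deg_\fP(g)-\ell(C'/C)\bigr).$$
Letting $n$ grow proves the claim.

Subtracting $c_1$, we may assume that $c\ge0$ and $c(\fP_1)=0$. Let $\fP\ne\fP_1$ be ordinary. Choose a regular element $g'\in R$ that lies in $\fP$, but not in $\fP_1$ or in any non-ordinary prime. The height one primes containing $g'$ are closed points of $\Spec T\setminus V(\fP_1)$. By Theorem \ref{classical}(3), $H^1$ of every coherent sheaf on this open set vanishes. So there is a regular function $\varphi$ on it with arbitrarily prescribed values at those points. Choose $\varphi$ so that $\varphi^{-1}$ has positive degree at each of them. In \eqref{recip} for $\varphi^{-1}$ and $g'$, the left side is at most $0$. The right side is a sum of nonnegative terms, one of which is a positive multiple of $c(\fP)$. Hence $c(\fP)=0$.

\emph{Step 3: the case $d\ge3$.} Suppose first that $\fP\neq\fP'$ lie in a common height two prime over some $\q\in\Omega$. The ring $T_\q=(R_{\rm red})_\q$ is factorial. By avoidance, there is a regular sequence $f,g$ in $R$ such that $f$ generates $\fP T_\q$ and $g$ generates $\fP'T_\q$. Expand $B(f,g,y')=B(g,f,y')$ by \eqref{weights} and the associativity formula. The coefficients of $e(y';R/\q)$ on the two sides are $c(\fP)\ell$ and $c(\fP')\ell$, where $\ell$ is the length of $T_\q/(f,g)$. Linear independence on $R/(f,g)$ gives $c(\fP)=c(\fP')$.

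Now let $\fP,\fP'$ be any two ordinary primes of $T_D$. Apply Theorem \ref{classical}(2) to $T_D$ to get an element $g$ avoiding the following finitely many non-maximal primes:
\begin{itemize}
\item $\fP$, $\fP'$ and the non-ordinary height one primes;
\item the height two primes at which $T_D$ is singular;
\item the height two primes that contain $\fP$ or $\fP'$ and do not lie over $\Omega$.
\end{itemize}
Then $T_D/(g)$ is regular in codimension one. By Theorem \ref{classical}(4) it has a single minimal prime $\fP''$. This prime meets each of $\fP$ and $\fP'$ in a height two prime over $\Omega$. Hence $c(\fP)=c(\fP'')=c(\fP')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Part (1) is contained in Proposition \ref{top}. For (2) we use the standard separation argument for ordered groups \cite[Chapter 4]{Go}. Put $v=[R/\fa]$.

Every class is a difference of effective classes \cite[Proposition 2]{RS}. A finite length module of finite projective dimension is a quotient of a sum of copies of $R/(x_1^t,\dots,x_d^t)$, where $\fa=(x_1,\dots,x_d)$. The kernel has finite projective dimension, and $R/(x_1^t,\dots,x_d^t)$ has class $t^dv$. So for every class $\gamma$, the class $av-\gamma$ is effective for $a\gg0$. It follows that
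$$\rho(\gamma)=\inf\{a/b\mid a\in\mathbb Z,\ b\ge1,\ av-b\gamma\text{ is effective}\}$$
is a finite sublinear function on $K_0^{fl}(R)$ with $\rho(\pm v)=\pm1$.

Let $\beta=\Delta_d\alpha$. By the Hahn-Banach theorem there is a homomorphism $\sigma\le\rho$ with $\sigma(-\beta)=\rho(-\beta)$. It is nonnegative on effective classes, and $\sigma(v)=1$. Proposition \ref{mult} applies to $B(\fb)=\sigma[R/\fb]$ and gives constants $c_D\ge0$, not all zero. Thus $\sigma=\sum_Dc_D\,\chi(-\otimes D)$ on $\cK$. Since $\beta\in\cK$, equation \eqref{delta} gives
$$\sigma(\beta)=d!\sum_Dc_D\,\chi_\infty(\alpha\otimes D)>0.$$
So $\rho(-\beta)<0$. This means that $b\beta-av$ is effective for some $a,b\ge1$, and then so is $b\beta-v$.
\end{proof}

\section{The Equivalence of Derived Categories}\label{sec4}

We start with a criterion valid over every Noetherian ring. Its sufficiency is close in spirit to the strong reducers of \cite{GS1,GS2}.

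\begin{propn}\label{criterion}
Let $\T\subseteq\md(R)$ be thick and let $\cL$ be a Serre subcategory. The following are equivalent.
\begin{enumerate}
\item $\iota\colon D^b(\T\cap\cL)\to D^b_\cL(\T)$ is an equivalence.
\item $\iota$ is essentially surjective.
\item Every module in $\cL$ is a quotient of a module in $\T\cap\cL$.
\end{enumerate}
\end{propn}
\begin{proof}
Clearly (1) implies (2). Assume (2), and let $R/I\in\cL$. The Koszul complex on generators of $I$ is isomorphic to a bounded complex $E_\bullet$ over $\T\cap\cL$. As $E_\bullet$ is exact in negative degrees, its module of $0$-cycles lies in $\T\cap\cL$ by the $2$-out-of-$3$ property. This module maps onto $R/I$. Every module in $\cL$ is a quotient of a sum of such modules $R/I$, so (3) holds.

Assume (3). We use the following standard fact \cite[Theorem 12.1]{Ke1}. Let $\mathcal B$ be a full subcategory of an abelian category $\mathcal C$, closed under extensions and kernels of epimorphisms, such that every object of $\mathcal C$ is a quotient of one in $\mathcal B$. Then $D^b(\mathcal B)\to D^b(\mathcal C)$ is fully faithful. This applies to $\T\subseteq\md(R)$ and to $\T\cap\cL\subseteq\cL$. Also $D^b(\cL)\simeq D^b_\cL(\md(R))$ by \cite[1.15]{Ke2}. Hence $\iota$ is fully faithful.

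By (3), an object $X$ of $D^b_\cL(\T)$ has a resolution $E_\bullet$ over $\T\cap\cL$ with $E_i=0$ for $i\ll0$. For $n\gg0$, put $C=\coker(E_{n+1}\to E_n)$. There is a triangle $E_{<n}\to X\to C[n]$, so $C$ is isomorphic to a bounded complex over $\T$. The $2$-out-of-$3$ property gives $C\in\T$. Truncating $E_\bullet$ at $C$ shows that $X$ lies in the essential image.
\end{proof}

From now on in this section, $R$ is Cohen-Macaulay of finite Krull dimension.

\begin{defin}
A specialization closed set $W$ is \emph{rich} if, for every $\q\in W$ and every parameter ideal $\fa$ of $R_\q$, the module $R_\q/\fa$ embeds in $E_\q$ for some $E\in\E(W)$.
\end{defin}

The local step of the next lemma is close to the embedding theorem of Hochster and Yao \cite{HY}.

\begin{lemma}\label{kill}
Let $W$ be rich. Let $P$ be a perfect complex with $H_i(P)=0$ for $i<0$ and $H_i(P)\in\cL_W$ for $i>0$. Then there are a module $E$ of finite projective dimension and a morphism $E\to P$ that is surjective on $H_0$ and has its cone in $\Perf(W)$.
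\end{lemma}
\begin{proof}
Represent $P$ by a bounded complex of projectives. Let $j$ be the largest degree with $H=H_j(P)\ne0$, and suppose $j>0$. The module $C=\coker(P_{j+1}\to P_j)$ has finite projective dimension and contains $H$. We first construct a map $C\to E'$, with $E'\in\E(W)$, that is injective on $H$.

Let $\q$ be an associated prime of $H$. Put $S=\widehat{R_\q}$, let $\omega$ be its canonical module, and let $I$ be the injective hull of its residue field. Choose a map $\omega\otimes C\to I^r$ that is injective on the $\q$-power torsion submodule. Since $C$ has finite projective dimension, $S\otimes C\cong\Hom_S(\omega,\omega\otimes C)$ by \cite{Sh}. Applying $\Hom_S(\omega,-)$ and local duality, we get a map $C_\q\to H^{\hgt\q}_\q(R_\q)^r$ that is injective on $\q$-power torsion. This local cohomology module is a directed union of modules $R_\q/\fa$. By richness we obtain a map $C\to E(\q)$, with $E(\q)\in\E(W)$, whose localization at $\q$ is injective on $\q$-power torsion. The sum of these maps over the associated primes of $H$ is injective on $H$.

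Let $P'$ be the fiber of $P\to C[j]\to E'[j]$. Then $H_j(P')=0$, there is an exact sequence
$$0\to E'/H\to H_{j-1}(P')\to H_{j-1}(P)\to0,$$
and the other homology modules are unchanged. Replace $P$ by $P'$ and repeat until $j=0$.
\end{proof}

Let $V$ be a specialization closed set containing no minimal prime of $R$. For $h\ge1$ put
$$V^h=\{\q\in V\mid\hgt\q\ge h\text{ or $\q$ is maximal}\},\qquad X_h=V^h\setminus V^{h+1}.$$
Thus $V^1=V$, and $X_h$ is the set of non-maximal primes of height $h$ in $V$. These primes are minimal in $V^h$ and have infinite residue fields. Consider the following condition.

\medskip
\noindent$(\dagger_h)$\quad\emph{For each $\q\in X_h$ and each parameter ideal $\fa$ of $R_\q$, there is $P\in\Perf(V^h)$ such that $P_{\q'}$ is a module for all $\q'\in X_h$, and $P_\q$ contains $R_\q/\fa$.}
\medskip

\begin{propn}\label{down}
If $(\dagger_h)$ holds for all $h\ge1$, then every module in $\cL_V$ is a quotient of a module in $\E(V)$.
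\end{propn}
\begin{proof}
We show by descending induction on $h$ that $V^h$ is rich. For $h>\dim R$ it consists of maximal ideals, and we can take $E=R_\q/\fa$. Suppose $V^{h+1}$ is rich. We only need to consider $\q\in X_h$. Take $P$ as in $(\dagger_h)$.

We first remove the negative homology of $P$. Let $j<0$ be the least degree with $H_j(P)\neq0$. Choose $f$ that kills $H_i(P)$ for all $i\ne0$ and lies in no prime of $X_h\cap\Supp P$. The set $Z=\Supp P\cap V(f)$ lies in $V^{h+1}$. Write $Z=V(a_1,\dots,a_s)$. Since $H_j(P_f)=0$, the triangle $R\Gamma_ZP\to P\to P_f$ shows that $H_j(P)$ is a quotient of
$$H_j(R\Gamma_ZP)=\varinjlim_n\Hom\bigl(K(a_1^n,\dots,a_s^n)[j],P\bigr).$$
So a finite sum of these shifted Koszul complexes maps to $P$ surjectively on $H_j$. The cone has no homology in degrees at most $j$, and it agrees with $P$ at the primes of $X_h$. After repeating this we may assume that $P$ has no negative homology.

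Lemma \ref{kill}, with $W=V^{h+1}$, now gives $E\in\E(V^h)$ with $E_\q\cong P_\q$. This completes the induction, so $V$ is rich. Finally, let $V(I)\subseteq V$. Lemma \ref{kill}, applied to the Koszul complex on generators of $I$, gives a module in $\E(V)$ mapping onto $R/I$.
\end{proof}

\begin{propn}\label{up}
Suppose that $V=\Supp M$, where $M$ has finite projective dimension and $V$ contains no minimal prime of $R$. If $R$ contains no field, assume {\rm(D)}. Then $(\dagger_h)$ holds for all $h\ge1$.
\end{propn}
\begin{proof}
We use ascending induction on $h$. By a \emph{branch at} $\q\in X_h$ we mean a branch $D$ of $R_\q$. It has dimension $h$. For $\alpha\in K_0(V^h)$ put $\deg_D\alpha=\chi_\infty(\alpha\otimes D)$. Call $D$ \emph{isolated} if the preimage of $V$ in $\Spec D$ is the closed point.

\emph{Step 1: there is $\alpha_0\in K_0(V^h)$ with $\deg_D\alpha_0>0$ for all isolated branches $D$.}
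Let $1\le j<h$. By Theorem \ref{local}(1), $\Delta_h$ kills $K_0^{fl}(R_\p)$ for every $\p\in X_j$. By Lemma \ref{loc}(3), $\Delta_h$ applied to any class in $K_0(V^j)$ lifts to $K_0(V^{j+1})$. Hence $\Delta_h^{h-1}[M]\in K_0(V)$ lifts to a class $\alpha_0\in K_0(V^h)$.

If $D$ is an isolated branch at $\q$, base change gives a map $K_0(V)\to K_0^{fl}(D)$ commuting with Adams operations. Since $M_\q\neq0$ and $\pd M_\q\le h$, the complex $M\otimes^{\mathbf L}D$ is short. By \eqref{delta} and (D),
$$\deg_D\alpha_0=(h!)^{h-1}\chi_\infty(M\otimes^{\mathbf L}D)>0.$$

\emph{Step 2: if $D$ is a non-isolated branch at $\q$, then some prime $\fr$ of $D$ with $\dim D/\fr=1$ contracts to a prime $\p\in X_{h-1}$.}
Let $\fs$ be a minimal prime of the preimage of $V$ in $\Spec D$, and let $\fs_0$ be its contraction to $R$. We also regard $\fs$ as a prime of the Cohen-Macaulay ring $\widehat{R_\q}$. The new intersection theorem gives
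$$\hgt\fs=\dim D_\fs\le\pd M_{\fs_0}\le\hgt\fs_0\le\hgt\fs .$$
So $\dim D/\fs=\dim R_\q/\fs_0R_\q$, and this number $e$ is positive. Let $x_1,\dots,x_{e-1}$ be part of a system of parameters of $R_\q/\fs_0R_\q$. The ring $D/(\fs,x)$ has dimension at least one, and it is a quotient of the completion of the one-dimensional ring $R_\q/(\fs_0,x)$. Any one-dimensional prime $\fr$ containing $(\fs,x)$ has the required property. In particular $h\ge2$.

\emph{Step 3: for $D$ and $\q$ as in Step 2, there is $\beta_D\in K_0(V^h)$ such that}
\begin{enumerate}
\item[(a)] \emph{$\deg_D\beta_D>0$, and $\deg_{D'}\beta_D\ge0$ for every branch $D'$ at $\q$;}
\item[(b)] \emph{at each other prime of $X_h$, the class $\beta_D$ is zero or is the class of a short complex.}
\end{enumerate}
By $(\dagger_{h-1})$ there is $P\in\Perf(V^{h-1})$ that is a module at all primes of $X_{h-1}$ and is nonzero at $\p$. Let $\Sigma$ be the set of primes at which $P$ is not isomorphic to a free complex in degrees $0,\dots,h-1$. It is closed and lies in $V^h$, so $\Sigma\cap X_h$ is finite. Choose $x\in\q$ outside the primes of $X_{h-1}\cap\Supp P$ and outside the primes of $\Sigma\cap X_h$ other than $\q$. Put $\beta_D=[P\otimes K(x)]$. This complex is supported in $V^h$, and (b) holds by the choice of $x$.

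Let $D'$ be a branch at $\q$. A non-maximal prime $\fr'$ in the support of $P\otimes D'$ contracts to a prime of $X_{h-1}$. Hence $\dim D'/\fr'=1$, the element $x$ is not in $\fr'$, and $P\otimes D'_{\fr'}$ is short. By (D), every term in formula \eqref{product} for $\deg_{D'}\beta_D$ is positive. For $D'=D$ the prime $\fr$ contributes a term. This proves (a).

\emph{Step 4.} Fix $\q\in X_h$ and $\fa$. Let $\Gamma$ be the finite set consisting of $\q$ and the primes of $X_h$ at which $\alpha_0$ is nonzero. Put
$$\alpha=\alpha_0+N\sum_D\beta_D,$$
where $D$ runs over the non-isolated branches at the primes of $\Gamma$. By (a), (b) and (D), each $\beta_D$ has nonnegative degree on every branch at every prime of $X_h$. So for $N\gg0$, the class $\alpha$ has positive degree on all branches at the primes of $\Gamma$. At any other prime of $X_h$, by (b) and (D), it is either zero or of positive degree on all branches.

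Apply Theorem \ref{local}(2) at the finitely many primes of $X_h$ where $\alpha$ is nonzero, and take a common multiple. We find a multiple of $\Delta_h\alpha$ that is effective at every prime of $X_h$ and that, at $\q$, is the class of a module with summand $R_\q/\fa$. By Lemma \ref{loc}(2), these modules are the localizations of a single complex in $\Perf(V^h)$.
\end{proof}

\begin{thm}\label{main}
Under the hypotheses of Theorem \ref{intro-main}, its four conditions are equivalent.
\end{thm}
\begin{proof}
We have $D^b_{\cL_V}(\A)\simeq D^b_{\cL_V}(\bA)$, by taking resolutions (see \cite[Section 4]{SS}). Since $\FP\subseteq\bA$, Proposition \ref{criterion} shows that (1), (2) and (3) are equivalent. Applying (3) to the modules $R/\p$ with $\p\in V$ gives (4).

Assume (4), and let $N\in\cL_V$. Each minimal prime of $\Supp N$ lies in the support of a module in $\E(V)$. Let $M$ be the sum of these modules. Then $\Supp N\subseteq\Supp M\subseteq V$, so we may replace $V$ by $\Supp M$. We may also assume that $\Spec R$ is connected. If $V$ contains a minimal prime of $R$, then the Euler characteristic of a projective resolution of $M$ is positive there, hence everywhere. In that case $V=\Spec R$ and (3) is trivial. Otherwise (3) follows from Propositions \ref{up} and \ref{down}.
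\end{proof}

The proof uses the Cohen-Macaulay property only at the primes of $V$.

\begin{cor}\label{all}
Let $R$ be a Noetherian ring of finite Krull dimension. If $R$ contains no field, assume {\rm(D)}. Then $\iota$ is an equivalence for all $\A$ and $V$ if and only if $R$ is Cohen-Macaulay and every irreducible closed set is the support of a module of finite projective dimension.
\end{cor}
\begin{proof}
Sufficiency follows from Theorem \ref{main}. Conversely, Proposition \ref{criterion} gives a module of finite projective dimension with support $V(\p)$ for each prime $\p$. For $\p$ maximal, the new intersection theorem then shows that $R_\p$ is Cohen-Macaulay.
\end{proof}

\section{Results on $K$-theory}\label{sec5}

Let $\mathbb K$ denote nonconnective $K$-theory. The main theorem describes $K$-theory with support in terms of modules.

\begin{thm}
Let $R$ be as in Theorem \ref{intro-main}, and let $V$ be the support of a module of finite projective dimension. For every resolving subcategory $\A$ there is a homotopy equivalence $\mathbb K(\bA\cap\cL_V)\simeq\mathbb K({\rm Ch}^b_{\cL_V}(\A))$. In particular there is a homotopy fiber sequence
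$$\mathbb K(\FP\cap\cL_V)\to\mathbb K(R)\to\mathbb K(\Spec R\setminus V).$$
\end{thm}
\begin{proof}
We argue as in \cite[Section 5]{SS}. The inclusions ${\rm Ch}^b(\bA\cap\cL_V)\to{\rm Ch}^b_{\cL_V}(\bA)\leftarrow{\rm Ch}^b_{\cL_V}(\A)$ are exact functors of complicial exact categories, and they preserve quasi-isomorphisms. By Theorem \ref{main} they induce equivalences of derived categories, and hence of $K$-theory spectra \cite[Theorem 3.2.29]{Sch}. The fiber sequence is then the localization sequence of \cite[Theorem 7.4]{TT}.
\end{proof}

\section{Examples and Questions}\label{sec6}

We first show that the Cohen-Macaulay hypothesis cannot be dropped from Theorem \ref{intro-main}.

\begin{exem}\label{nonCM}
Let $R$ be local, and suppose that $\iota$ is an equivalence for $\A=\cP(R)$ and $V=V(I)$. Then each $R/I^n$ is a quotient of some $E\in\E(V)$. Lifting $1$ to $E$ factors the map $R/I^{n'}\to R/I^n$ through $E$, for $n'\gg n$. Since $\pd E\le\depth R$, it follows that
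\begin{equation}\label{cd}
H^i_I(R)=\varinjlim\Ext^i(R/I^n,R)=0\quad\text{for }i>\depth R .
\end{equation}

(a) Let $k$ be any field, $S=k[[x,y,u,v]]$, and $R=S\ltimes S/(x-u,y-v)$. The ring $R$ has depth $2$ and dimension $4$, and both $x,y$ and $u,v$ are regular sequences. Put $I=(x,y)(u,v)R$. Then $V(I)$ is the support of $R/(x,y)\oplus R/(u,v)$, which has projective dimension $2$. By the Mayer-Vietoris sequence, $H^3_I(R)\cong H^4_\m(R)\ne0$. So the equivalence fails for $V(I)$, although this set is the union of two complete intersections.

(b) Let $S$ be the power series ring in the entries of a generic $2\times3$ matrix over a field of characteristic zero, and let $I$ be the ideal of maximal minors. Let $l_1,\dots,l_4$ be linear forms that are a system of parameters of $S/I$, and put $R=S\ltimes S/(l)$. Then $\depth R=2$. The Hilbert-Burch complex stays acyclic over $R$, so $\pd_RR/IR=2$. But $H^3_I(R)$ has the summand $H^3_I(S)$, which is nonzero by an observation of Hochster (see \cite{HL}). So the prime characteristic result of \cite{GS1} does not extend to arbitrary rings of characteristic zero.
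\end{exem}

For isolated singularities, the condition in Corollary \ref{all} can be read off from the Grothendieck group $G_0(R)$ of $\md(R)$. The following does not use (D).

\begin{thm}\label{isolated}
Let $R$ be a Cohen-Macaulay local domain whose punctured spectrum $U$ is regular. Then $\iota$ is an equivalence for all $\A$ and $V$ if and only if $G_0(R)\otimes\mathbb Q\cong\mathbb Q$.
\end{thm}
\begin{proof}
Suppose $\iota$ is always an equivalence, and let $\p\ne0$ be prime. There is a module of finite projective dimension with support $V(\p)$. It has rank zero, so its class in $G_0(R)$ vanishes. Hence a positive multiple of $[R/\p]$ is a combination of classes $[R/\q]$ with $\q\supsetneq\p$. By induction on $\dim R/\p$, all these classes are torsion.

Conversely, suppose $G_0(R)$ has rank one. The case $V=\Spec R$ is trivial, so let $0\notin V$. Take $\q\in X_h$ and a parameter ideal $\fa$ of $R_\q$, and put $N=R/(\fa\cap R)$. For some $n\ge1$ the class of $N^n$ vanishes in $G_0(R)$, and hence in $G_0(U)=K_0(U)$. By \cite[5.2.2]{TT}, the restriction of $N^n$ to $U$ extends to a perfect complex over $R$. This complex has support $V(\q)$ and verifies $(\dagger_h)$. Now apply Propositions \ref{down} and \ref{criterion}.
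\end{proof}

\begin{exem}
Isolated quotient singularities $\mathbb C[[x_1,\dots,x_d]]^G$, with $G$ finite, have $G_0$ of rank one. So the equivalence holds over them for every support. It does not hold for every support over $k[[x,y,u,v]]/(xy-uv)$, whose class group is infinite. In particular, condition (4) of Theorem \ref{intro-main} is not automatic.
\end{exem}

We leave three questions open. Theorem \ref{intro-main} concerns projective modules, or all resolving subcategories at once. For a single resolving subcategory we have only Proposition \ref{criterion}.

\begin{quest}
Let $R$ be Cohen-Macaulay, and let $V$ be a union of supports of modules in $\bA$. Is $\iota$ an equivalence for this $\A$?
\end{quest}

\begin{quest}
Let $R$ be any Noetherian ring, and let $V(I)$ be the support of a module of finite projective dimension. Suppose that \eqref{cd} holds over every localization $R_\q$. Is $\iota$ an equivalence?
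\end{quest}

\begin{quest}
In Theorem \ref{intro-main}(3), can the module covering $R/I$ be chosen cyclic? For closed $V$, this would show that the condition of \cite{GS1} is also necessary.
\end{quest}

\end{document}
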